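\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,left=22mm,right=22mm,top=22mm,bottom=24mm]{geometry}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\bfseries Five upper bounds for the chromatic numbers of Euclidean
spaces, proved by hand:\\[3pt]
\large $\chi(\R^4)\le43$,\; $\chi(\R^5)\le132$,\; $\chi(\R^7)\le1029$,\;
$\chi(\R^9)\le7203$,\; $\chi(\R^{10})\le45619$}
\author{Claude}
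\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Ivanov and Glushkova colored $\R^4$, $\R^5$, $\R^7$, $\R^9$ and $\R^{10}$ with
$43$, $132$, $1029$, $7203$ and $45619$ colors so that a segment $[1,\ell]$ of
distances is avoided. Four of their five proofs rely on computer enumerations
of Voronoi cells, the largest with $1\,654\,230$ vertices. We prove their
theorem, with the stated values of $\ell$, without computing any Voronoi cell.
In dimensions $7$ and $9$ we use new, non-lattice colorings, in which copies of
$E_6^*$ and $E_8$ are stacked with two alternating shifts. Their covering radii
are bounded by an averaging identity and a divisibility argument modulo $2$ and
$3$. In dimensions $4$ and $5$ the same identity, applied to the tiling of
$\R^4$ by cross-polytopes, reduces the covering radius to one and to eight
evaluations of a quadratic form. All the necessary arithmetic is in the text.

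\smallskip
\noindent\emph{MSC 2020:} 52C10 (primary); 05C15, 52C07, 11H31.\\
\emph{Keywords:} chromatic number of Euclidean space, forbidden distance
interval, Delaunay cell, covering radius, Eisenstein lattices.
\end{abstract}

\section{Introduction}\label{sec:intro}

For $\ell\ge1$, let $\chi(\R^n,[1,\ell])$ be the least number of classes in a
partition of $\R^n$ such that no distance within a class belongs to
$[1,\ell]$. The case $\ell=1$ is the \emph{chromatic number} $\chi(\R^n)$ of
the Nelson--Hadwiger problem, and $\chi(\R^n)\le\chi(\R^n,[1,\ell])$.

In low dimensions, upper bounds are obtained by coloring the Voronoi cells of a
lattice periodically. Coulson \cite{Coulson} and Radoi\v ci\'c and T\'oth
\cite{RT} proved $\chi(\R^3)\le15$ in this way. Arman, Bondarenko, Prymak and
Radchenko \cite{ABPR} obtained $49$, $140$, $1372$, $17253$ and $3^{10}$ in
dimensions $4$, $5$, $7$, $9$ and $10$, and Ivanov and Glushkova \cite{IG}
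lowered all five numbers. The recent probabilistic bound
$41n\log n\,(3\sqrt3/2)^n$ of Davies \cite{Davies} is much larger in this
range. We give a new proof of the main theorem of \cite{IG}.

\begin{theorem}[main theorem]\label{thm:main}
For each row $(n,k,\ell_0)$ of Table~\ref{tab:main} we have
$\chi(\R^n,[1,\ell])\le k$ whenever $1\le\ell\le\ell_0$. In particular,
\[
\chi(\R^4)\le43,\quad \chi(\R^5)\le132,\quad \chi(\R^7)\le1029,\quad
\chi(\R^9)\le7203,\quad \chi(\R^{10})\le45619 .
\]
\end{theorem}

\begin{table}[htbp]\centering\small
\caption{The five bounds. An entry $<x$ stands for all $\ell<x$. The values of
$\ell_0$ are those of \cite[Theorem~1.1]{IG}, except that for $n=9$ ours is
slightly larger than their $1.0166127\ldots$}
\label{tab:main}
\begin{tabular}{@{}c r l l l l@{}}
\toprule
$n$ & $k$ & $\ell_0$ & covering radius in \cite{IG} & covering radius here & where\\
\midrule
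$4$  & $43$    & $1.00411$  & $120$ vertices & one formula & Theorem~\ref{thm:43}\\
$5$  & $132$   & $1.01$     & $720$ vertices & eight evaluations & Theorem~\ref{thm:132}\\
$7$  & $1029$  & $1.03$     & $30\,368$ vertices & analytic & Theorem~\ref{thm:1029}\\
$9$  & $7203$  & $1.016615$ & $1\,654\,230$ vertices & analytic & Theorem~\ref{thm:7203}\\
$10$ & $45619$ & $<\sqrt{217/214}$ & analytic & analytic & Theorem~\ref{thm:45619}\\
\bottomrule
\end{tabular}
\end{table}

A coloring by Voronoi cells needs two estimates: the cells must be small, and
cells of equal color must be far apart. Section~\ref{sec:method} gives one
elementary tool for each. Section~\ref{sec:d4} treats $n=4,5$. There we keep
the lattices of \cite{IG}, the second in a slightly perturbed form, and observe
that both are governed by the Delaunay tiling of $D_4$.
Section~\ref{sec:layers} treats $n=7,9$. As in \cite{IG}, we stack layers of
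$E_6^*$ or $E_8$ and use three palettes in turn, but we do not require the
stack to be a lattice. With two alternating shifts, both can be points of order
$3$ modulo the layer, and then divisibility replaces enumeration. For $n=10$ we
include a short verification of the product construction of \cite{IG}.

\section{Separation and averaging}\label{sec:method}

Let $P\subset\R^n$ be a discrete set colored with $k$ colors, and suppose that
every point of $\R^n$ is within distance $R$ of $P$. Write $V_p$ for the
Voronoi cell of $p\in P$. Let $D$ be the infimum of $\dist(V_p,V_{p'})$ over
distinct points $p,p'\in P$ of equal color.

\begin{proposition}\label{prop:crit}
$\chi(\R^n,[1,\ell])\le k$ whenever $1\le\ell<D/(2R)$.
\end{proposition}

\begin{proof}
Give each point of $\R^n$ the color of a nearest point of $P$. A monochromatic
distance is then at most $2R$ or at least $D$. Rescale so that $2R<1$ and
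$D>\ell$.
\end{proof}

Fix $p,p'\in P$, put $v=p'-p$, and write $D(v)=\dist(V_p,V_{p'})$. Clearly
\begin{equation}\label{eq:window}
D(v)\ge\|v\|-2R .
\end{equation}
Call a vector $w$ \emph{admissible} if $p+w\in P$ and $p'-w\in P$. If $P$ is a
lattice, all its vectors are admissible.

\begin{lemma}[separation]\label{lem:sep}
If $w_1,\dots,w_r$ are admissible, $a_i\ge0$ and $u=\sum_ia_iw_i\ne0$, then
\begin{equation}\label{eq:sep}
D(v)\ \ge\ \frac{\Sigma}{\|u\|},\qquad\text{where}\quad
\Sigma=\sum_ia_i\bigl(\ip v{w_i}-\|w_i\|^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
For $x\in V_p$ and $x'\in V_{p'}$, both $\ip{x-p}{w_i}$ and $\ip{p'-x'}{w_i}$
are at most $\frac12\|w_i\|^2$. Hence $\ip{x'-x}{u}\ge\Sigma$.
\end{proof}

Throughout, $\zeta=e^{\pi i/3}$, so $\zeta^2=\zeta-1$ and $\Z[\zeta]$ is the
ring of Eisenstein integers. Inner products in $\CC^m$ are real.

\begin{corollary}\label{cor:sep}
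\textup{(a)} Let $v=2w+w'$ with $w,w'$ admissible and linearly independent.
Put $A=\|w\|^2$, $B=\|w'\|^2$, $m=\ip w{w'}$. If $0\le m\le\min(A,B)$, then
\begin{equation}\label{eq:F}
D(v)^2\ \ge\ A+2m+\frac{m^2(A+B-2m)}{AB-m^2}.
\end{equation}
\textup{(b)} Let $z\ne0$ and $\zeta z$ be admissible. If the orthogonal
projection of $v$ to $\CC z$ is $(2+\zeta)z$, then
$D(v)^2\ge\frac73\|z\|^2$. If it is $(3+2\zeta)z$, then
$D(v)^2\ge\frac{31}3\|z\|^2$.
\end{corollary}

\begin{proof}
(a) Take $a'=m(A-m)/(AB-m^2)\in[0,1]$, $a=1+m(1-a')/A$ and $u=aw+a'w'$. Then
$\ip uw=A+m=\ip vw-A$ and $\ip u{w'}=2m=\ip v{w'}-B$. So
$\Sigma=\|u\|^2=a(A+m)+2a'm$, which simplifies to the right side of
\eqref{eq:F}.

(b) For $u=4z+\zeta z$ we get $\Sigma=7\|z\|^2$ and $\|u\|^2=21\|z\|^2$ in the
first case. For $u=7z+4\zeta z$ we get $\Sigma=31\|z\|^2$ and
$\|u\|^2=93\|z\|^2$ in the second.
\end{proof}

A \emph{Delaunay cell} of a lattice $L$ is the convex hull of the lattice
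points on a sphere with no lattice point inside, provided this hull has full
dimension. The center and radius of the cell are those of the sphere. The
Delaunay cells tile the space.

\begin{lemma}[averaging]\label{lem:avg}
If $x$ lies in a Delaunay cell of $L$ with center $h$ and radius $r$, then for
every vector $y$
\[
\dist(x+y,L)^2\ \le\ r^2-\|x-h\|^2+\|y\|^2 .
\]
\end{lemma}

\begin{proof}
Let $X$ be a random vertex of the cell with $\E X=x$. Then
$\E\|X-x-y\|^2=\E\|X-h\|^2-\|x-h\|^2+\|y\|^2$.
\end{proof}

\section{Two lattices built on $D_4$}\label{sec:d4}

Let $D_4=\{y\in\Z^4:\sum y_i\text{ is even}\}$. We use the following classical
fact \cite[Ch.~4]{CS}, \cite{CScells}. Up to translation by $D_4$, there are
three Delaunay cells of $D_4$, centered at $(1,0,0,0)$ and
$(\frac12,\frac12,\frac12,\pm\frac12)$. The cell with center $h$ is the
cross-polytope $h+\conv\{\pm d_0,\dots,\pm d_3\}$, where the $\pm d_i$ are the
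eight unit vectors in $h+D_4$. These cross-polytopes still tile $\R^4$ after
the metric is changed, and the next lemma lets us average over them in any
metric.

\begin{lemma}[cross-polytope lemma]\label{lem:cross}
Let $d_0,\dots,d_3$ be a basis of a Euclidean space and $H$ the inverse of its
Gram matrix. For each $x\in\conv\{\pm d_i\}$ there is a random vertex $X$ with
the following property. For any real weights $\omega(\pm d_i)$, put
\[
N(d)=\|d\|^2+\omega(d),\qquad \bar N=\tfrac12\bigl(N(d_0)+N(-d_0)\bigr),\qquad
\eta_i=\max_\pm|N(\pm d_i)-\bar N| .
\]
Then
\begin{equation}\label{eq:cross}
\E\bigl(\|X-x\|^2+\omega(X)\bigr)\ \le\
\bar N+\frac14\sum_{i,j=0}^3|H_{ij}|\,\eta_i\eta_j .
\end{equation}
\end{lemma}

\begin{proof}
Write $x=\sum x_id_i$, so that $\sum|x_i|\le1$. For $i\ge1$ let
$X=\operatorname{sign}(x_i)d_i$ with probability $|x_i|$. Let $X=\pm d_0$ with
probability $\frac12(1-\sum_{i\ge1}|x_i|\pm x_0)$. Then $\E X=x$, so the left
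side of \eqref{eq:cross} equals
\[
\E N(X)-\|x\|^2=\bar N+\sum_ix_ie_i-\|x\|^2
\]
for some numbers $e_i$ with $|e_i|\le\eta_i$. Completing the square gives
$\sum x_ie_i-\|x\|^2\le\frac14e^{\mathsf T}He$.
\end{proof}

\subsection{Dimension 4: $\chi(\R^4)\le43$}

We use the lattice of \cite{IG} in a different basis. Put
\[
b=1.57044,\qquad \sigma=0.37381,\qquad \tau=0.438185,\qquad
\kappa=\tau-\sigma,\qquad \mu=\tau+\sigma,\qquad T=3b-3\kappa^2-\mu^2 .
\]
In $\CC^2$ let $e=(1,0)$ and $f=(\gamma,\sqrt{T/3})$, where
$\gamma=\kappa-i\mu/\sqrt3$. Then $\|f\|^2=b$, and the inner products of $f$
with $e$, $\zeta e$, $\zeta^2e$ are $\kappa$, $-\sigma$, $-\tau$. Let
\[
\Lambda=\Z[\zeta]e+\Z[\zeta]f,\qquad
\Gamma=\{\alpha e+\beta f\in\Lambda:\ \alpha\equiv3\zeta\beta \bmod(6+\zeta)\}.
\]
The index of $\Gamma$ is $|6+\zeta|^2=43$. We color $P=\Lambda$ by the cosets
of $\Gamma$.

\begin{theorem}\label{thm:43}
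$\chi(\R^4,[1,\ell])\le43$ for $1\le\ell\le1.00411$.
\end{theorem}

\begin{proof}
\emph{Covering.} With $\theta=i\sqrt3$, let
\[
2d_0=f-e,\qquad 2d_1=f+e,\qquad 2d_2=f+\theta e,\qquad 2d_3=\theta f-e .
\]
The Gram matrix of the $2d_i$ and its inverse are
\[
\begin{pmatrix}
1+b-2\kappa&b-1&b-2\tau&1-2\tau\\
b-1&1+b+2\kappa&b-2\sigma&2\sigma-1\\
b-2\tau&b-2\sigma&3+b-2\mu&2\kappa\\
1-2\tau&2\sigma-1&2\kappa&1+3b-2\mu
\end{pmatrix},
\]
\[
\frac1{2T}\begin{pmatrix}
2(1+b-2\sigma)&1-b&2\tau-b&2\tau-1\\
1-b&2(1+b-2\tau)&2\sigma-b&1-2\sigma\\
2\tau-b&2\sigma-b&2b&-2\kappa\\
2\tau-1&1-2\sigma&-2\kappa&2
\end{pmatrix}.
\]
The vectors $d_1+d_0$, $d_1-d_0$, $d_2-d_0$, $d_3-d_0$ are $f$, $e$, $\zeta e$,
$\zeta^2f$. So in the basis $(d_i)$ the lattice $\Lambda$ is $D_4$. For the
parameter values $b=1$, $\sigma=\tau=\frac12$, the $d_i$ would be orthogonal
and of equal length. Multiplication by $\zeta$ is an isometry of that metric
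too, so it permutes the cross-polytopes. It fixes none of their three
translation classes, because $1-\zeta$ is a unit, while $\zeta^3=-1$ fixes all
three. Thus it permutes the classes cyclically, and all the cross-polytopes are
congruent in our metric.

Apply Lemma~\ref{lem:cross} with $\omega=0$. Here $2\eta=(0,2\kappa,p,q)$ with
$p=1-2\sigma$ and $q=b-2\sigma$. The covering radius $R$ therefore satisfies
\[
4R^2\le1+b-2\kappa+\frac{4\kappa^2(1+b-2\tau)+bp^2+q^2+6\kappa pq}{T}
<2.44169+\frac{0.8853548}{4.0395516}<2.6608616 .
\]

\emph{Separation.} If $\|v\|^2\ge11$, then $D(v)>1.68$ by \eqref{eq:window}.
Let $v=\alpha e+\beta f\in\Gamma\setminus\{0\}$ satisfy
\[
\|v\|^2=|\alpha+\gamma\beta|^2+\tfrac T3|\beta|^2<11 .
\]
Then $0<|\beta|^2\le8$ and $|\alpha+\gamma\beta|<3.11$. After multiplying $v$
by a unit we may assume $\beta\in\{1,\,2,\,2+\zeta,\,1+\zeta,\,1+2\zeta\}$.
These five values give vectors of $\Gamma$ with
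\[
\alpha=3\zeta,\quad-\zeta^2,\quad2\zeta^2,\quad-2-\zeta,\quad2\zeta-5,
\]
respectively, and $|\alpha+\gamma\beta|<3.2$ in each case. Any other possible
$\alpha$ differs from the listed one by at least $\sqrt{43}>3.2+3.11$ and is
excluded. The fifth vector has $\|v\|^2>19$. The first three have the form
$2w+w'$:
\begin{center}\small
\begin{tabular}{@{}lllllll@{}}
\toprule
$\beta$ & $w$ & $w'$ & $A$ & $B$ & $m$ & bound \eqref{eq:F}\\
\midrule
$1$ & $\zeta e$ & $f+\zeta e$ & $1$ & $1.82282$ & $0.62619$ & $>2.682790$\\
$2$ & $f$ & $-\zeta^2e$ & $1.57044$ & $1$ & $0.438185$ & $>2.682781$\\
$2+\zeta$ & $f+\zeta^2e$ & $\zeta f$ & $1.69407$ & $1.57044$ & $0.41141$ & $>2.682785$\\
\bottomrule
\end{tabular}
\end{center}
The fourth is the sum of $\zeta f-e$, $f-e$ and $-\zeta e$. With weights
$23,11,31$, inequality \eqref{eq:sep} gives
$D(v)^2\ge103.83421^2/4018.77315>2.682794$. Hence
\[
D^2>2.682781>1.00411^2\cdot2.6608616,
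\]
and Proposition~\ref{prop:crit} applies.
\end{proof}

\subsection{Dimension 5: $\chi(\R^5)\le132$}

Up to a very small perturbation, the five-dimensional lattice of \cite{IG} has
a mirror symmetry, and its projection along a shortest vector is a deformed
$D_4$. We use a nearby lattice in which this structure is exact. Write points
of $\R^5$ as $(y;s)$ with $y=(y_0,y_1,y_2,y_3)$, and put
\[
\|(y;s)\|^2=y^{\mathsf T}Gy+s^2,\qquad
G=\begin{pmatrix}7200&-2080&510&0\\-2080&10210&1790&0\\510&1790&9660&0\\0&0&0&8990\end{pmatrix},
\qquad \lambda(y)=32y_0+44y_1+87y_2 .
\]
Let $\Lambda=\{(y;s)\in D_4\times\Z:\ s\equiv\lambda(y)\bmod96\}$, and let
$\Gamma\subset\Lambda$ be defined by
\[
s\equiv\lambda(y)\bmod288,\qquad y_2\equiv3y_0-9y_1\bmod11,\qquad
y_3\equiv2y_0\bmod4 .
\]
Its index is $3\cdot11\cdot4=132$. Both lattices are invariant under the
reflection $y_3\mapsto-y_3$. We color $P=\Lambda$ by the cosets of $\Gamma$.

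\begin{theorem}\label{thm:132}
$\chi(\R^5,[1,\ell])\le132$ for $1\le\ell\le1.01$.
\end{theorem}

\begin{proof}
\emph{Covering.} We show that one may take $R^2=9000$. The reflection exchanges
two of the three classes of cross-polytopes of $D_4$, so two frames $(d_i)$
suffice. Frame~I is the standard basis. Frame~II consists of
\[
\tfrac12(1,1,-1,1),\qquad\tfrac12(1,1,1,-1),\qquad\tfrac12(1,-1,1,1),\qquad
\tfrac12(1,-1,-1,-1).
\]
If $O$ is the orthogonal matrix with columns $d_i$, then
$H=O^{\mathsf T}G^{-1}O$. In the two frames, $10^7|H_{ij}|$ is at most the
corresponding entry of
\[
\begin{pmatrix}1494&329&140&0\\329&1085&219&0\\140&219&1084&0\\0&0&0&1113\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}1537&261&1&165\\261&1179&26&219\\1&26&1069&69\\165&219&69&990\end{pmatrix}.
\]

Write a given point of $\R^5$ as $(h+x;\lambda(h)+s)$, where $h$ is the center
of a cross-polytope and $x\in\conv\{\pm d_i\}$. Let $X$ be the random vertex of
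Lemma~\ref{lem:cross}. The squared distance from the point to $\Lambda$ is at
most
\[
\E\bigl(\|X-x\|^2+\omega_s(X)\bigr),\qquad\text{where}\quad
\omega_s(d)=\dist\bigl(s,\lambda(d)+96\Z\bigr)^2 .
\]
As a function of $s$, this is continuous, periodic, and convex between
consecutive points of the set $\{\pm\lambda(d_j)+48+96\Z\}$. It therefore
attains its maximum at such a point. The two signs give the same $\bar N$ and
$\eta$, so we may take $s=\lambda(d_j)+48$ for some $j$. This leaves eight
evaluations of \eqref{eq:cross}:
\begin{center}\small
\begin{tabular}{@{}ccrrrrrrrr@{}}
\toprule
frame & $j$ & $\|d_j\|^2$ & $\lambda(d_j)$ & $\bar N$ & $\eta_0$ & $\eta_1$ & $\eta_2$ & $\eta_3$ & bound \eqref{eq:cross}\\
\midrule
I & 0 & 7200 & $32$ & 8480 & 1024 & 3026 & 1805 & 766 & $<8996$\\
I & 1 & 10210 & $44$ & 8240 & 256 & 4274 & 1589 & 766 & $<8918$\\
I & 2 & 9660 & $87$ & 7537 & 288 & 2842 & 4427 & 2974 & $<8697$\\
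I & 3 & 8990 & $0$ & 7456 & 0 & 2770 & 3725 & 3838 & $<8564$\\
\midrule
II & 0 & 6825 & $-5.5$ & 8661.5 & 467.5 & 1984.5 & 1009.5 & 2082.5 & $<8996$\\
II & 1 & 9125 & $81.5$ & 7977.5 & 368.5 & 3451.5 & 2062.5 & 2973.5 & $<8835$\\
II & 2 & 9415 & $37.5$ & 6965.5 & 115.5 & 2784.5 & 4753.5 & 5250.5 & $<8754$\\
II & 3 & 10695 & $-49.5$ & 6857.5 & 16.5 & 2523.5 & 4078.5 & 6141.5 & $<8695$\\
\bottomrule
\end{tabular}
\end{center}

\emph{Separation.} Since $1.01^2\cdot4R^2=36723.6$, it suffices to prove
$D(v)^2\ge36724$ for all $v=(y;s)\in\Gamma\setminus\{0\}$. By
\eqref{eq:window} we may assume $\|v\|^2<145500$, and by symmetry $y_3\ge0$. If
$y_3\ge4$, then \eqref{eq:sep} with the vectors $(\pm1,0,0,1;\pm32)$ and
weights $1,1$ gives $D(v)^2\ge37492^2/35960>39000$. If $y=0$, then
$v=\pm3w$ with $w=(0;96)$, and \eqref{eq:sep} gives $D(v)^2\ge192^2=36864$.

In the remaining cases $y_3$ is $0$ or $2$, according as $y_0$ is even or odd.
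The inequalities $y_i^2\le(G^{-1})_{ii}\|v\|^2$ give $|y_0|\le4$ and
$|y_1|,|y_2|\le3$. Put $k=y_0-3y_1$, so that $|k|\le13$. As $y_0+y_1+y_2$ is
even, $y_2\equiv3k\bmod22$. Hence $\pm(k,y_2)$ is one of $(0,0)$, $(1,3)$,
$(7,-1)$, $(8,2)$. Up to sign, this leaves nine nonzero triples
$(y_0,y_1,y_2)$. Two of them, $(4,1,3)$ and $(4,-1,-1)$, have
$y^{\mathsf T}Gy>151000$. The other seven appear in the tables below. They have
$y^{\mathsf T}Gy\ge98490$, so $|s|<217$, and the congruence modulo $288$ leaves
eleven vectors. Eight of these have the form $v=2w+w'$ with $w,w'\in\Lambda$:
\begin{center}\small
\begin{tabular}{@{}llrrrr@{}}
\toprule
$v$ & $w$ & $A$ & $B$ & $m$ & bound \eqref{eq:F}\\
\midrule
$(-3,-1,0,2;-140)$ & $(-1,0,0,1;-32)$ & 17214 & 19026 & 7552 & $>36774$\\
$(-3,-1,0,2;148)$  & $(-1,0,0,1;64)$  & 20286 & 13650 & 6400 & $>36755$\\
$(1,0,3,2;5)$      & $(0,0,1,1;-9)$   & 18731 & 18409 & 9963 & $>45615$\\
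$(-2,-1,3,0;-135)$ & $(-1,0,1,0;-41)$ & 17521 & 19099 & 7453 & $>36748$\\
$(-2,-1,3,0;153)$  & $(-1,0,1,0;55)$  & 18865 & 18139 & 7645 & $>38627$\\
$(1,-2,-1,2;145)$  & $(0,-1,0,1;52)$  & 21904 & 17521 & 6002 & $>36748$\\
$(1,-2,-1,2;-143)$ & $(0,-1,0,1;-44)$ & 21136 & 18865 & 6290 & $>36736$\\
$(-2,-3,-1,0;5)$   & $(-1,-1,0,0;20)$ & 13650 & 24675 & 9730 & $>40485$\\
\bottomrule
\end{tabular}
\end{center}
For the other three we write $v=w_1+w_2+w_3$ and use \eqref{eq:sep}:
\begin{center}\small
\begin{tabular}{@{}lllcl@{}}
\toprule
$v$ & $w_1$ & $w_2$ & weights & $\Sigma^2/\|u\|^2$\\
\midrule
$(2,-2,2,0;150)$  & $(1,-1,0,0;84)$  & $(0,-1,1,0;43)$  & $1,1,1$ & $72006^2/137180>37796$\\
$(2,-2,2,0;-138)$ & $(1,-1,0,0;-12)$ & $(0,-1,1,0;-53)$ & $1,2,1$ & $95677^2/242971>37675$\\
$(-1,-3,2,2;10)$  & $(-1,-1,1,1;11)$ & $(0,-1,0,1;-44)$ & $5,5,6$ & $376171^2/3851289>36742$\\
\bottomrule
\end{tabular}
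\end{center}
All the bounds exceed $36724$, and Proposition~\ref{prop:crit} applies.
\end{proof}

\section{Alternating stacks of Eisenstein lattices}\label{sec:layers}

Let $L\subset\CC^m$ be a lattice with $\zeta L=L$, minimal squared length $2$
and covering radius $1$. Put $\alpha=2+\zeta$, so that $[L:\alpha L]=7^m$.
Choose a height $t\ge0.9$, shifts $c_0,c_1\in\CC^m$, and vectors
$\varepsilon_0,\varepsilon_1$ with
\begin{equation}\label{eq:eps}
\varepsilon_j\equiv c_{j+1}-\zeta c_j\pmod L .
\end{equation}
The indices of $c_j$ and $\varepsilon_j$ are read modulo $2$. Define
$P=\bigcup_{j\in\Z}P_j\subset\R^{2m+1}$ by
\[
P_0=L\times\{0\},\qquad P_{j+1}=P_j+(c_j,t).
\]
Since $2c_j+c_{j+1}\equiv\alpha c_j+\varepsilon_j\pmod L$, translation by
$(\alpha c_j+\varepsilon_j,3t)$ maps $P_j$ onto $P_{j+3}$. Color $P_0$, $P_1$,
$P_2$ by the cosets of $\alpha L$, using three disjoint palettes. Extend the
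coloring to $P$ by requiring these translations to preserve colors. This uses
$3\cdot7^m$ colors. Put
\[
\Psi(N,e)=\frac{(\frac32N+e+2t^2)_+^2}{N+t^2},\qquad
\Phi(F,G)=\frac{F+G}2+\frac{t^2}4+\frac{(F-G)^2}{4t^2},
\]
where $x_+=\max(x,0)$. The function $\Psi$ is nondecreasing in $e$. For
$e\le0$ it is also nondecreasing in $N\ge0$.

\begin{proposition}[separation in a stack]\label{prop:stack}
If $\Psi(\|\xi\|^2,\ip{\varepsilon_j}\xi)\ge14/3$ for $j=0,1$ and all
$\xi\in c_j+L$, then $D^2\ge14/3$.
\end{proposition}

\begin{proof}
Points of equal color in one layer differ by $(\alpha z,0)$ with
$z\in L\setminus\{0\}$, and Corollary~\ref{cor:sep}(b) applies. Points of equal
color in $P_j$ and $P_{j+3}$ differ by $v=(\alpha\xi+\varepsilon_j,3t)$ with
$\xi\in c_j+L$. The vector $w=(\xi,t)$ is admissible because $c_{j+2}=c_j$.
Since $\operatorname{Re}\alpha=\frac52$,
\[
\ip vw-\|w\|^2=\tfrac32\|\xi\|^2+\ip{\varepsilon_j}\xi+2t^2,
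\]
so \eqref{eq:sep} gives $D(v)^2\ge14/3$. Finally, the covering radius of $P$ is
at most $1+t/2$. For points at least six layers apart, \eqref{eq:window}
therefore gives $D(v)\ge5t-2\ge2.5$.
\end{proof}

To bound the covering radius more precisely, consider a point $(x,s)$ with
$0\le s\le t$, between the layers $L\times\{0\}$ and $(L+c)\times\{t\}$. Put
\[
f=\dist(x,L)^2,\qquad g=\dist(x-c,L)^2 .
\]
Exchanging the two layers replaces $c$ by $-c$. So if we allow $c$ to be any of
$\pm c_0,\pm c_1$, we may assume $g\le f$. Let $x$ lie in a Delaunay cell with
center $h$ and radius $r$, and put $\rho=\|x-h\|$. Let $h-c$ lie in a Delaunay
cell with center $h'$ and radius $r'$. Lemma~\ref{lem:avg}, applied at $x$ and
at $h-c$, gives
\begin{equation}\label{eq:key}
f\le r^2-\rho^2,\qquad g\le r'^2-\|\delta\|^2+\rho^2,\qquad
\text{where }\delta=h-c-h' .
\end{equation}
The term $\rho^2$ cancels in $f+g$. The main task is thus to keep $\delta$ away
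from $0$, and this will follow from divisibility.

\begin{lemma}[two layers]\label{lem:two}
\textup{(a)} If $f\le F$ and $g\le G$, then $\dist((x,s),P)^2\le\Phi(F,G)$.

\textup{(b)} If $g\le f\le F$ and $f+g\le S\le2F$, then
$\dist((x,s),P)^2\le\Phi(F,S-F)$.
\end{lemma}

\begin{proof}
(a) The squared distance is at most both $F+s^2$ and $G+(t-s)^2$. These two
expressions take the common value $\Phi(F,G)$ at $s_*=t/2+(G-F)/(2t)$. Use the
first if $s\le s_*$ and the second otherwise.

(b) Apply (a) to $F'=\max(f,S/2)$ and $G'=S-F'$, and note that
$0\le F'-G'\le2F-S$.
\end{proof}

\subsection{Dimension 7: $\chi(\R^7)\le1029$}

Let $L\supset M$ be the following copies of $E_6^*$ and $E_6$, where the
congruences are modulo $1+\zeta$:
\[
L=\{z\in\Z[\zeta]^3:\ z_1+z_2+z_3\equiv0\},\qquad
M=\{z\in\Z[\zeta]^3:\ z_1\equiv z_2\equiv z_3\}.
\]
Squared lengths are $\equiv0\pmod3$ on $M$ and $\equiv2\pmod3$ on
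$L\setminus M$. In particular $M$ is preserved by all automorphisms of $L$, and
$3L\subset M$. We use the known Delaunay tiling of $E_6^*$
\cite{Worley,CScells}. All its cells are equivalent under the symmetries of
$L$. One of them has center $(1,0,0)$ and radius $1$, and is the convex hull of
three equilateral triangles with that center, lying in mutually orthogonal
planes. Consequently every center lies in $\frac13M$.

Take $t^2=0.838$, $c_j=y_j/3$ and $\varepsilon_j=r_j/3$, where
\[
y_0=(2,1,0),\qquad r_0=(2-\zeta,0,0),\qquad
y_1=(\zeta^2,-2\zeta,0),\qquad r_1=(0,-1-\zeta,0).
\]
These four vectors lie in $L$ and satisfy $\|y_j\|^2=5$, $\|r_j\|^2=3$ and
$\ip{y_j}{r_j}=3$. Condition \eqref{eq:eps} holds because
\[
y_0-\zeta y_1-r_1=-(y_1-\zeta y_0-r_0)=3(1,\zeta,0)\in3L .
\]

\begin{theorem}\label{thm:1029}
$\chi(\R^7,[1,\ell])\le1029$ for $1\le\ell\le1.03$.
\end{theorem}

\begin{proof}
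\emph{Covering.} The set $\frac13(L\setminus M)$ contains $c$, and hence also
$\delta$ and all of $h-c+L$. Squared lengths in this set belong to
$\{\frac29,\frac59,\frac89,\dots\}$. So $\|\delta\|^2\ge\frac29$, and
\eqref{eq:key} gives
\[
f\le1-\rho^2,\qquad g\le\tfrac79+\rho^2 .
\]
Lemma~\ref{lem:avg} also gives $\dist(h-c,L)^2\le\frac79$, and therefore
$\dist(h-c,L)^2\le\frac59$. Next, the projection of $x-h$ to one of the three
planes of the cell has length at least $\rho/\sqrt3$. It makes an angle of at
most $60^\circ$ with the direction of some vertex in that plane. These two
remarks yield
\[
g\le\bigl(\tfrac{\sqrt5}3+\rho\bigr)^2,\qquad f\le1+\rho^2-\rho/\sqrt3 .
\]
We now apply Lemma~\ref{lem:two} in three ranges of $\rho$.
\begin{itemize}
\item If $\rho\ge1/\sqrt{12}$, then $f\le\frac{11}{12}$ and
$f+g\le\frac{16}9$. The bound is $\Phi(\frac{11}{12},\frac{31}{36})<1.0994$.
\item If $\rho\le1/12$, then $g<0.7$. The bound is $\Phi(1,0.7)<1.087$.
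\item In between, use $\Phi(1+\rho^2-\rho/\sqrt3,\ \frac79+\rho^2)$, which is
convex in $\rho$. It is less than $1.091$ at $\rho=1/12$, and it equals
$\Phi(\frac{11}{12},\frac{31}{36})$ at $\rho=1/\sqrt{12}$.
\end{itemize}
So we may take $R^2=1.0994$.

\emph{Separation.} Write $\xi=c_j-z$ with $z\in L$, and put
\[
N=\|\xi\|^2=\tfrac59-\tfrac23\ip{y_j}z+\|z\|^2,\qquad
e=\ip{\varepsilon_j}\xi=\tfrac13-\tfrac13\ip{r_j}z .
\]
Distinct vectors of $L$ are at squared distance at least $2$. So for
$\|z\|^2=2$ we have $\ip{y_j}z\le\frac52$ and $\ip{r_j}z\le\frac32$, and for
$\|z\|^2=3$ we have $\ip{y_j}z\le3$ and $\ip{r_j}z\le3$. For $\|z\|^2=0,2,3$,
the value $\Psi(N,e)$ is therefore at least
\[
\Psi(\tfrac59,\tfrac13)>5.7,\qquad\Psi(\tfrac89,-\tfrac16)>4.679,\qquad
\Psi(\tfrac{14}9,-\tfrac23)>4.668,
\]
respectively. Otherwise $\|z\|^2\ge5$. Then
$N\ge(\sqrt5-\sqrt5/3)^2=\frac{20}9$ and $e\ge-\sqrt{N/3}\ge-N/2$, whence
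$\Psi(N,e)\ge N+3t^2>4.7$. Proposition~\ref{prop:stack} gives
\[
D^2\ge14/3>1.03^2\cdot4\cdot1.0994,
\]
and Proposition~\ref{prop:crit} applies with $k=3\cdot7^3$.
\end{proof}

\subsection{Dimension 9: $\chi(\R^9)\le7203$}

Let $L=E_8$, realized as a $\Z[\zeta]$-module in $\CC^4$ \cite{CS}. Its
Delaunay cells are of two kinds \cite[Ch.~4]{CS}, \cite{CScells}. There are
cross-polytopes of radius $1$, with centers in $\frac12L\setminus L$, and
simplices of squared radius $\frac89$, with centers in $\frac13L$. Fix
$z\in L$ with $\|z\|^2=2$, and take
\[
t^2=0.8146,\qquad c_0=-c_1=\frac z{1+\zeta},\qquad
\varepsilon_0=\varepsilon_1=0 .
\]
Then \eqref{eq:eps} holds, $3c_j\in L$ and $c_j\notin L$.

\begin{theorem}\label{thm:7203}
$\chi(\R^9,[1,\ell])\le7203$ for $1\le\ell\le1.016615$.
\end{theorem}

\begin{proof}
\emph{Covering.} We claim that $f+g\le\frac{11}6$. If $x$ lies in a simplex,
then $f+g\le2f\le\frac{16}9$. So let $h$ be the center of a cross-polytope.
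\begin{itemize}
\item If $h'$ is the center of a cross-polytope, then $2(1+\zeta)\delta\in L$.
Also $\delta\ne0$, since $2c\notin L$. Hence $\|\delta\|^2\ge\frac16$.
\item If $h'$ is the center of a simplex, then $6\delta\in L$. Also
$\delta\ne0$, since $3\delta\equiv h\not\equiv0\pmod L$. Hence
$\|\delta\|^2\ge\frac1{18}$.
\end{itemize}
In both cases $r'^2-\|\delta\|^2\le\frac56$, and \eqref{eq:key} proves the
claim. By Lemma~\ref{lem:two}(b) we may take
$R^2=\Phi(1,\frac56)<1.128842$.

\emph{Separation.} For $\xi\in c_j+L$, the vector $(1+\zeta)\xi$ is a nonzero
element of $L$, so $\|\xi\|^2\ge\frac23$. Since
$\Psi(\frac23,0)>4.6667$, Proposition~\ref{prop:stack} gives
\[
D^2\ge14/3>1.016615^2\cdot4\cdot1.128842 .
\]
Proposition~\ref{prop:crit} applies with $k=3\cdot7^4$.
\end{proof}

\section{Dimension 10: $\chi(\R^{10})\le45619$}\label{sec:ten}

Following \cite{IG}, let $L'\subset\CC$ be $\Z[\zeta]$ scaled to have minimal
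squared length $14/31$. Color $P=E_8\oplus L'$ by the cosets of
$(2+\zeta)E_8\oplus(3+2\zeta)L'$. This uses $7^4\cdot19=45619$ colors.

\begin{theorem}\label{thm:45619}
$\chi(\R^{10},[1,\ell])\le45619$ for $1\le\ell<\sqrt{217/214}$.
\end{theorem}

\begin{proof}
Squared covering radii add in an orthogonal sum, so
$R^2=1+\frac13\cdot\frac{14}{31}=\frac{107}{93}$. A nonzero vector of the
sublattice has a nonzero component in one of the summands.
Corollary~\ref{cor:sep}(b), applied to that component, gives
$D^2\ge\min(\frac73\cdot2,\ \frac{31}3\cdot\frac{14}{31})=\frac{14}3$. Thus
$D^2/(4R^2)\ge217/214$, and Proposition~\ref{prop:crit} applies.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Verification and provenance}\label{sec:prov}

The only external results used are the standard descriptions of the lattices
$D_4$, $E_6^*$ and $E_8$ and of their Delaunay cells. The numerical
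inequalities were computed by hand, with the bounds rounded in the safe
direction; they have not been run through a program. In dimension $4$, the
resulting bounds for $4R^2$ and $D^2$ agree with the exact values in \cite{IG}
to the digits shown.

\paragraph{Attribution.}
The five bounds are due to Ivanov and Glushkova \cite{IG}. So are the lattice
in $\R^4$, the lattice in $\R^5$ that we perturbed, the product in $\R^{10}$,
and the idea of stacking the colorings of $E_6^*$ and $E_8$ with three
palettes. Their lattices in $\R^4$ and $\R^5$ came from computer searches, and
we offer no independent way of finding them. In dimensions $5$ and $7$ their
colorings attain $\ell\approx1.0109$ and $\ell\approx1.0329$, a little more
than their main theorem states and than we prove.

The colorings of the individual layers and the constant $7/3$ come from
\cite{ABPR}. Separation by a supporting direction, as in Lemma~\ref{lem:sep},
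is used in both \cite{ABPR} and \cite{IG}. The identity behind
Lemma~\ref{lem:avg} is the classical Huygens--Steiner formula, and cutting the
cross-polytopes of $D_4$ along a diagonal belongs to Voronoi's theory of
$L$-types (see \cite{ER}). Our stack in $\R^9$ imitates the hexagonal close
packing. The contributions of this paper are the alternating stacks, their
analysis through \eqref{eq:key}, and the reduction of the four- and
five-dimensional covering estimates to Lemma~\ref{lem:cross}.

\end{document}
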